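\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,vscale=0.72,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}\newcommand{\bbC}{\mathbb C}\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}\newcommand{\bbT}{\mathbb T}\newcommand{\bbZ}{\mathbb Z}
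\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\oQ}{\overline Q}\newcommand{\oY}{\overline Y}\newcommand{\oD}{\overline D}
\newcommand{\tQ}{\widetilde Q}\newcommand{\hT}{\widehat T}\newcommand{\tw}{\widetilde w}
\newcommand{\SP}{\mathbf{SP}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{trdeg}\DeclareMathOperator{\divi}{div}

\begin{document}
\title{Weyl groups, Newton polytopes and moduli of Calabi-Yau surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacking, Keel and Yu conjectured that the stable pair compactification of the moduli space of polarized Calabi-Yau pairs with maximal boundary is finitely covered by a toric variety. They proved this for certain del Pezzo surfaces, and Alexeev, Arg\"uz and Bousseau proved it for all surfaces. We show that for surfaces no cover is needed once the boundary cycle is labeled: the normalized compactification is itself a projective toric variety. Without labels, it is the quotient of this toric variety by a group of order at most $12$, and it need not be toric. The proof does not use mirror symmetry.
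\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Consider triples $(X,E,\Theta)$, where $X$ is a connected smooth projective complex variety, $E=E_1+\dots+E_n\in|-K_X|$ is a normal crossing divisor with smooth components and with a 0-stratum, and $\Theta$ is an effective ample divisor containing no 0-stratum. Let $Q$ be a connected component of their coarse moduli space. For $0<\epsilon\ll1$ the pair $(X,E+\epsilon\Theta)$ is stable, and we write $\oQ$ for the closure of $Q$ in the moduli space $\SP$ of stable pairs. It is projective, and the stable limits do not depend on $\epsilon$, see \cite{KX,Bir}.

\begin{conjecture}[{\cite[Conjecture 1.2]{HKY}}]\label{conj}
Some complete toric variety admits a finite surjective map onto $\oQ$.
\end{conjecture}

The main theorem of \cite{HKY} is the case where $X$ is a del Pezzo surface, $E$ is a cycle of curves of anti-canonical degree one, and $\Theta\in|-K_X|$. Alexeev, Arg\"uz and Bousseau \cite[Theorem A]{AAB} then proved the conjecture for all surfaces. Both proofs build the toric variety on the mirror side, and neither determines the degree of the map. Thus they leave open what $\oQ$ is, even birationally. In the del Pezzo case, \cite[\S1]{HKY} expects its normalization to be the quotient of a toric variety by a finite group.

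From now on $\dim X=2$, so $X$ is rational and $E$ is a cycle of rational curves. A \emph{labeling} of $E$ is an orientation of the cycle together with a choice of first component. The dihedral group of order $2n$ permutes the labelings. Let $\tQ$ be a connected component of the moduli space of labeled triples lying over $Q$, and let $H$ be its stabilizer in the dihedral group. Let $T$ be the normalization of $\oQ$ in the function field of $\tQ$. This is the normalized stable pair compactification of $\tQ$. We prove:

\begin{theorem}\label{thm:main}
For every surface $X$, every boundary $E$ and every polarization, the following hold:
\begin{enumerate}
\item $T$ is a projective toric variety. In particular $\tQ$ is rational.
\item The normalization of $\oQ$ is $T/H$.
\item $H$ has order at most $12$.
\end{enumerate}
\end{theorem}

So the map in Conjecture \ref{conj} can be chosen Galois and of degree at most $12$, however large the Picard number of $X$ is. For asymmetric boundary it can be chosen birational:

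\begin{corollary}\label{cor:main}
Suppose that no non-trivial element of the dihedral group preserves the cyclic sequence $(E_i^2,\ \Theta\cdot E_i)$. Then the normalization of $\oQ$ is a projective toric variety.
\end{corollary}

The labels cannot be dropped from Theorem \ref{thm:main}(1): already for $X=\bbP^2$ the normalization of $\oQ$ need not be toric, see Example \ref{ex:P2}.

\begin{remark}
When $(X,E)$ is toric, Theorem \ref{thm:main}(1) is due to Alexeev \cite{Ale}. Alexeev and Thompson \cite{AT} compactified the moduli of ADE surfaces by quotients of toric varieties by Weyl groups. Tran \cite{Tran} recently proved that $Q$ is rational when the group of changes of marking, modulo its reflection subgroup, has order at most two. That result does not concern the compactification. We do not use \cite{HKY} or \cite{AAB}, so we also obtain a new proof of Conjecture \ref{conj} for surfaces. We prove nothing in dimension at least three, and we do not compare our fans with the secondary fans of \cite{HKY,AAB}.
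\end{remark}

Here is an outline of the proof. If $(X,E)$ is toric, then $\Theta$ is cut out by a Laurent polynomial, whose coefficients are the toric coordinates on the moduli space. In general the pair has moduli of its own. After marking the Picard group, these are parametrized by a torus $B$, on which a finite group $G$ acts by changing the marking. In Section \ref{sec:family} we deduce from the Torelli theorem of Gross, Hacking and Keel \cite{GHK} that $G$ is generated by reflections.

In Section \ref{sec:basis} we find a substitute for the monomials. It is a basis of sections over $B$ such that no cancellation occurs on the boundary of the Newton polytope of a linear combination. This property is known as valuative independence. It was established for theta functions in \cite{KW,CMMM}, and Blum and Liu \cite{BL} constructed valuatively independent bases for general Calabi-Yau pairs. We need a basis compatible with $G$ and with the characters of $B$. We obtain it directly from the standard Frobenius splitting of a torus (cf.\ \cite{BK}).

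In Section \ref{sec:limits} we show that a stable limit is determined by finitely many leading coefficients. The method is that of Shepherd-Barron \cite{SB} for K3 surfaces: the limit is reached from an explicit semistable model by elementary flops. In Section \ref{sec:proof} a count of transcendence degrees shows that the compactification $\hT$ of the marked moduli space is toric. Finally $T=\hT/G$, and this is toric again by a theorem of Crowley, Gong and Simpson \cite{CGS}, which extends work of Lorenz \cite{Lor}. The map $\hT\to T$ is in general not a toric morphism.

\section{The family over the period torus}\label{sec:family}

In this section we present $\tQ$, birationally, as the quotient of a vector bundle over a torus by the product of a three-dimensional torus and a finite reflection group.

\subsection{Framed pairs}
A \emph{Looijenga pair} is a smooth projective rational surface with an anti-canonical cycle of rational curves. All pairs are labeled, and isomorphisms preserve the labels. An \emph{internal $(-2)$-curve} is a smooth rational curve of square $-2$ disjoint from the boundary. After blowing up nodes, every Looijenga pair is an iterated blowup of a smooth toric pair at smooth points of the boundary \cite[\S1]{GHK}.

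Fix a member of $\tQ$. Choose such a blowup of nodes $(Y,D)\to(X,E)$, and a toric model $\pi\colon(Y,D)\to(\oY,\oD)$. We blow up the same nodes for all members of $\tQ$. Let $L$ be the pullback of the class of $\Theta$. It is nef and big.

\begin{construction}\label{const:family}
Let $M$ and $N$ be the character and cocharacter lattices of $\oY$. Let $\rho_i\in N$ be the primitive vector corresponding to $\oD_i$, and let $m_i\in M$ be the generator of $\rho_i^\perp$ selected by the orientation. Suppose $\pi$ consists of $k$ blowups, the $j$-th on $\oD_{i(j)}$. Let $B=\Gm^k$, with coordinates $q_j$. Blow up $\oY\times B$ successively along the strict transforms of the sections
\[\{x^{m_{i(j)}}+q_j=0\}\subset\oD_{i(j)}\times B .\]
We obtain a smooth family $(\cY,\cD)\to B$ of Looijenga pairs $Y_q$, with exceptional classes $e_1,\dots,e_k$. We identify every $\Pic Y_q$ with $\Pic Y$.

A \emph{framing} of a Looijenga pair is a choice of smooth points $p_1\in D_1$ and $p_2\in D_2$ of the boundary. We frame $Y_q$ by the points $x^{m_i}=-1$. The torus $\Gm^2$ of $\oY$ acts on $\cY$ and on $B$, and this action amounts to changing the framing.

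Let $\Lambda\subset\Pic Y$ be the sublattice orthogonal to all $D_i$ with $i\ge3$. The \emph{period} of $A\in\Lambda$ is
\[A|_D^{-1}\otimes\cO_D\big((A\cdot D_1)p_1+(A\cdot D_2)p_2\big)\in\Pic^0D=\Gm .\]
As $\rho_1,\rho_2$ is a basis of $N$, the map $A\mapsto(A\cdot e_j)_j$ is an isomorphism $\Lambda\simeq\bbZ^k$. Up to a sign convention, the period of $A$ on $Y_q$ is $q^A:=\prod q_j^{A\cdot e_j}$, see \cite[\S2]{GHK}. Thus $B=\Hom(\Lambda,\Gm)$. Let $e\in B$ be the identity.
\end{construction}

The family is a universal deformation of each of its fibers, as framed pairs. Indeed, a deformation blows down to a deformation of the rigid toric pair, and the framing trivializes the latter uniquely.

The very general fibers have no internal $(-2)$-curves, and they all have the same nef cone $\cA$. Call an isometry of $\Pic Y$ \emph{admissible} if it preserves $\cA$ and fixes each $D_i$. Admissible isometries act on $\Lambda$, hence on $B$. Let $W_q$ be the group generated by the reflections $s_C$ in the internal $(-2)$-curves $C\subset Y_q$. It fixes $q$. We use the following facts from \cite[Theorem 1.8, Remark 1.9 and \S2]{GHK}:
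\begin{itemize}
\item The elements of $W_q$ are admissible, and the nef cone of $Y_q$ is cut out in $\cA$ by the inequalities $A\cdot C\ge0$.
\item (Weak Torelli.) Suppose an admissible $g$ carries the periods of $Y_q$ on $D^\perp$ to those of $Y_{q'}$. Then for some $w\in W_q$, the isometry $gw$ is induced by an isomorphism $Y_q\to Y_{q'}$.
\end{itemize}
By the theory of reflection groups \cite{Vin}, the inequalities $A\cdot C\geq0$ define a strict fundamental domain for $W_q$ in the positive cone. The stabilizer of a point of this domain is generated by the $s_C$ which fix it.

\begin{lemma}\label{lem:torelli}
\begin{enumerate}
\item For $g$ admissible and $q\in B$, there is $w\in W_q$ such that $gw$ is induced by an isomorphism of framed pairs $Y_q\to Y_{gq}$. This isomorphism is unique.
\item A birational automorphism of $Y_q$ of finite order, which is regular near $D$ and preserves the labels and the framing, is the identity.
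\end{enumerate}
\end{lemma}
\begin{proof}
Weak Torelli gives an isomorphism, which changes the framing by some $\tau\in\Gm^2$. The periods on $\Lambda$ agree, so $\tau$ fixes $gq$. Hence $\tau$ acts on $Y_{gq}$, trivially on the Picard group, and we use it to correct the isomorphism. An automorphism acting trivially on $\Pic$ descends to a torus translation of $\oY$. If it fixes $p_1$ and $p_2$, it is trivial. This gives (1).

In (2), the map fixes three points on each of $D_1$ and $D_2$, so it fixes both curves pointwise. Its differential at $D_1\cap D_2$ is therefore trivial. As it has finite order, it is the identity.
\end{proof}

\subsection{The Weyl group}
We have $L\in\cA$ and $L^2>0$, so $wL$ is nef on $Y_e$ for some $w\in W_e$. By Lemma \ref{lem:torelli}, $(Y_q,L)\simeq(Y_{wq},wL)$ for very general $q$. So without changing $\tQ$ we can make the following assumption.

\begin{assumption}\label{ass:nef}
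The class $L$ is nef on $Y_e$.
\end{assumption}

Let $G$ be the group of admissible isometries fixing $L$. It is finite by the Hodge index theorem.

\begin{proposition}\label{prop:reflections}
The group $G$ is generated by the reflections $s_C$, where $C\subset Y_e$ is an internal $(-2)$-curve with $L\cdot C=0$.
\end{proposition}
\begin{proof}
Let $g\in G$. Since $ge=e$, we have $gw=f_*$ for some $w\in W_e$ and some automorphism $f$ of the framed pair $Y_e$. Both $L$ and $w^{-1}L=f^*L$ are nef on $Y_e$, so they are equal. Hence $w$ is a product of reflections of the stated kind, and $f_*\in G$. By the uniqueness in Lemma \ref{lem:torelli}(1), $f$ has finite order. By Lemma \ref{lem:torelli}(2) it is the identity, so $g=w^{-1}$.
\end{proof}

\begin{notation}\label{nota:R}
Write $L=\pi^*\overline L-\sum\mu_je_j$, where $\mu_j\ge0$ and $\overline L$ is nef and big. Let
\[P=\{m\in M_\bbR\mid\langle m,\rho_i\rangle\ge-c_i\text{ for all }i\}\]
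be the polygon of $\overline L$, translated so that $c_1=c_2=0$. Let $\cL$ be the corresponding line bundle on $\cY$, and put $R=H^0(\cY,\cL)$. We regard elements of $R$ as Laurent polynomials in $q$ and $x$. The coefficient of $x^0$ trivializes $\cL$ along the section $\cD_1\cap\cD_2$.

The torus $\bbS=\Gm^2\times\Gm$ acts on $R$: the first factor as in Construction \ref{const:family}, the second by scalars. Every monomial in $q$ and $x$ is an eigenvector. Let $\ell$ be the rank of $R$ over $\bbC[B]$.
\end{notation}

For $g\in G$, the unique isomorphisms $Y_q\to Y_{gq}$ of Lemma \ref{lem:torelli}, for very general $q$, define a birational automorphism of $\cY$. This gives a birational action of $G$ commuting with $\Gm^2$.

\begin{proposition}\label{prop:action}
This action induces an action of $G$ on $R$, semilinear over $\bbC[B]$ and commuting with $\bbS$. Each reflection $s_C$ of Proposition \ref{prop:reflections} acts trivially on $R/(q^C-1)R$.
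\end{proposition}
\begin{proof}
Let $z$ be a very general point of a prime divisor of $B$. We claim that near $Y_z$, each $g\in G$ is an isomorphism outside a subset of codimension two disjoint from $\cD$.

The classes with trivial period at $z$ form a group of rank at most one. So $Y_z$ has at most one internal $(-2)$-curve $C'$. By Lemma \ref{lem:torelli}, either $g$ or $gs_{C'}$ is induced by an isomorphism $Y_z\to Y_{gz}$. By universality, this extends to an isomorphism of the families over analytic neighborhoods. It remains to treat $s_{C'}$. Near $z$, the family is a simultaneous resolution of the pullback, by a double cover, of the versal deformation of the surface with $C'$ contracted. The covering involution acts on markings by $s_{C'}$, see \cite[II.2.4]{Loo}. It lifts to an isomorphism outside the contracted curves, which proves the claim.

Hence $g^*\cL\simeq\cL$ in codimension one. There is a unique such isomorphism respecting the trivialization along $\cD_1\cap\cD_2$. This defines the action on $R$, and uniqueness shows that it commutes with $\bbS$.

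The class $C$ is primitive, so $Z=\{q^C=1\}$ is a prime divisor, and $s_C$ fixes it pointwise. By the claim and Lemma \ref{lem:torelli}(2), $s_C$ is the identity on a very general fiber over $Z$. By our normalization it is also the identity on $\cL$ over this fiber. Thus $s_Cf-f$ vanishes over $Z$ for all $f\in R$.
\end{proof}

Let $F$ be the function field of the variety of pairs $(q,s)$, where $q\in B$ is general and $s\in H^0(Y_q,L)$.

\begin{lemma}\label{lem:field}
The moduli space $\tQ$ is irreducible, and $\bbC(\tQ)=F^{\bbS\times G}$.
\end{lemma}
\begin{proof}
We have $H^1(X,\Theta)=H^1(X,K_X+E+\Theta)=0$ by logarithmic Kodaira vanishing. Together with universality, this shows that labeled triples have smooth deformation spaces, and that the pairs $(q,s)$ dominate $\tQ$.

An isomorphism between the triples given by very general $(q,s)$ and $(q',s')$ induces an element $g\in G$. After moving $(q',s')$ by $\Gm^2$, it preserves the framings. It is then the action of $g$, and it carries $s$ to a multiple of $s'$. Thus the very general fibers are the orbits of $\bbS\times G$.
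\end{proof}

Write $s=\sum_{m\in P\cap M}s_mx^m$, with $s_m\in F$. Since $\Theta$ avoids the nodes, $s_m\neq0$ when $m$ is a vertex of $P$. The weights of $\bbS$ on these coefficients span a lattice of rank three, because $P$ is two-dimensional. Hence $F^{\bbS}$ has transcendence degree $k+\ell-3$.

\section{A basis with minimal Newton polytopes}\label{sec:basis}

In this section we construct the coordinates on the space of sections. For $\nu\in\bbQ^k\times N_\bbQ$ and a Laurent polynomial $f$ in $q$ and $x$, let $\nu(f)$ be the least weight of a term of $f$. Let $\ini_\nu f$ be the sum of the terms of that weight. We call such a valuation $\nu$ \emph{monomial}.

\begin{proposition}\label{prop:basis}
The $\bbC[B]$-module $R$ has a basis $\theta_1,\dots,\theta_\ell$ with the following properties:
\begin{enumerate}
\item For every $\nu$, the $\ini_\nu\theta_i$ are linearly independent over $\bbC[B]$.
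\item Each $\theta_i$ is an eigenvector of $\bbS$.
\item For each $s_C$ as in Proposition \ref{prop:reflections}, $s_C\theta_i=q^{rC}\theta_i$ for some $r\in\bbZ$ depending on $C$ and $i$.
\end{enumerate}
\end{proposition}

We first describe $R$ by equations over $\bbZ$. Let $\Bbbk$ be a field and $d\ge1$. For $f\in\Bbbk[q^{\pm1},x^{\pm1}]$, let $f_{i,h}$ be the sum of the terms $cq^\beta x^m$ of $f$ with $\langle m,\rho_i\rangle=h-dc_i$. Define $R_d(\Bbbk)$ by the conditions
\begin{equation}\label{eq:R}
f_{i,h}=0\ \text{ for }h<0,\qquad (x^{m_i}+q_j)^{d\mu_j-h}\ \big|\ f_{i,h}\ \text{ for }i(j)=i,\ h<d\mu_j .
\end{equation}
The second condition says that $f$ vanishes to order $d\mu_j$ along the $j$-th center. Hence $R=R_1(\bbC)$. We also have $R_d\cdot R_{d'}\subset R_{d+d'}$.

Over $\bbF_p$, let $\sigma$ be the linear map which divides an exponent by $p$ when possible, and kills all other monomials. Then $\sigma(f^pg)=f\sigma(g)$. For $f\in R_p(\bbF_p)$ we have $(\sigma f)_{i,h}=\sigma(f_{i,ph})$, and $f_{i,ph}$ is divisible by $(x^{m_i}+q_j)^{p(\mu_j-h)}$ for $h<\mu_j$. Therefore
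\begin{equation}\label{eq:sigma}
\sigma\big(R_p(\bbF_p)\big)\subset R_1(\bbF_p).
\end{equation}

For a lattice polytope $\Pi\subset\bbR^k\times M_\bbR$, let $R_\Pi\subset R$ be the space of elements with Newton polytope contained in $\Pi$. Let $R_{<\Pi}$ be the sum of the $R_{\Pi'}$ over the lattice polytopes $\Pi'\subsetneq\Pi$.

\begin{lemma}\label{lem:frobenius}
If none of the lattice polytopes $\Pi_1,\dots,\Pi_r$ contains $\Pi$, then
\[R_\Pi\cap\sum_aR_{\Pi_a}\subset R_{<\Pi}.\]
\end{lemma}
\begin{proof}
The statement involves finitely many finite-dimensional spaces, each cut out by integral linear equations. It is equivalent to an equality between dimensions of sums of these spaces. So it suffices to prove it over $\bbF_p$ for all large $p$.

Let $f=\sum f_a$, with $f\in R_\Pi$ and $f_a\in R_{\Pi_a}$. Then
\[f=\sigma(f^p)=\sum_a\sigma(f^{p-1}f_a).\]
By \eqref{eq:sigma}, the $a$-th summand lies in $R_1(\bbF_p)$. Its exponents are lattice points of $\frac{p-1}p\Pi+\frac1p\Pi_a$, and for large $p$ all such lattice points lie in $\Pi$. Choose a linear function whose minimum on $\Pi$ is less than its minimum on $\Pi_a$. A vertex of $\Pi$ where this minimum is attained is not an exponent of the summand. So each summand lies in $R_{<\Pi}$.
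\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
Let $\cP$ be the set of $\Pi$ with $R_\Pi\ne R_{<\Pi}$. An element of $R_\Pi$ whose coefficient at a given vertex vanishes lies in $R_{<\Pi}$. So $R_\Pi/R_{<\Pi}$ is one-dimensional for $\Pi\in\cP$. Choose any $\theta_\Pi\in R_\Pi\setminus R_{<\Pi}$. Its Newton polytope is $\Pi$. By induction on the number of lattice points, the $\theta_\Pi$ span $R$ over $\bbC$.

Let $f=\sum c_\Pi\theta_\Pi$ be a finite sum with all $c_\Pi\ne0$. We claim that $\Newt f$ contains every $\Pi$ occurring in it. Otherwise take $\Pi$ maximal among those not contained in $\Newt f$. Then $c_\Pi\theta_\Pi=f-\sum_{\Pi'\ne\Pi}c_{\Pi'}\theta_{\Pi'}$, and no term on the right has Newton polytope containing $\Pi$. Lemma \ref{lem:frobenius} gives $\theta_\Pi\in R_{<\Pi}$, a contradiction. Thus the $\theta_\Pi$ form a basis, and $\nu(f)=\min\nu(\theta_\Pi)$ for all $\nu$. It follows that the $\ini_\nu\theta_\Pi$ are linearly independent over $\bbC$.

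Next we make the choice equivariant. The group $\Gamma=\Lambda\rtimes G$ acts on $R$, with $\Lambda$ acting by multiplication by monomials in $q$. Each $g\in G$ preserves the form $\frac{dq}q\wedge\frac{dx}x$ on $\cY$ up to sign. The non-trivial monomial valuations are, up to scaling, the divisorial valuations along which this form has a pole. So $g$ permutes them. The action of $g$ on $R$ is pullback followed by multiplication by a fixed rational function. Since $\Newt f\subset\Newt f'$ means that $\nu(f)\ge\nu(f')$ for all $\nu$, the group $\Gamma$ preserves inclusions of Newton polytopes. Hence it permutes the pairs $(R_\Pi,R_{<\Pi})$ for $\Pi\in\cP$.

The subgroup $\Lambda$ acts freely on $\cP$, by translation, so the stabilizers in $\Gamma$ are finite. The torus $\bbS$ preserves every $R_\Pi$, and its action is normalized by $\Gamma$. For one $\Pi$ in each $\Gamma$-orbit, use complete reducibility to choose a line complementary to $R_{<\Pi}$ in $R_\Pi$ which is stable under $\bbS$ and under the stabilizer. Then transport it by $\Gamma$. In this way the lines $\bbC\theta_\Pi$ are $\bbS$-stable and are permuted by $\Gamma$.

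Let $\theta_1,\dots,\theta_\ell$ represent the $\Lambda$-orbits. They form a basis over $\bbC[B]$ satisfying (1) and (2). We have $s_C\theta_i=cq^\beta\theta_{i'}$ for some $c$, $\beta$ and $i'$. By Proposition \ref{prop:action}, this is congruent to $\theta_i$ modulo $q^C-1$. So $i'=i$, $c=1$ and $\beta\in\bbZ C$.
\end{proof}

\begin{notation}\label{nota:torus}
Write $s=\sum a_i\theta_i$. Then $F=\bbC(q,a)$ is the function field of the torus $\bbT=B\times\Gm^\ell$, and $\bbS$ acts through a homomorphism to $\bbT$. Let $\bbT'$ be the quotient torus, so that $F^\bbS=\bbC(\bbT')$. By Proposition \ref{prop:basis}(3), $s_C$ acts on $\bbT$ as a group automorphism fixing the divisor $\{q^C=1\}$ pointwise. Hence $G$ acts on the character lattice of $\bbT'$ through a group generated by reflections.
\end{notation}

\section{Stable limits}\label{sec:limits}

In this section we bound the field of definition of a stable limit.

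\begin{notation}\label{nota:arc}
Let $\kappa\supset\bbC$ be an algebraically closed field, and let $(\Delta,0)$ be a smooth pointed curve over $\kappa$ with local parameter $t$. Suppose we are given an embedding $F\subset\kappa(\Delta)$ over $\bbC$. For a non-zero $f\in\kappa(\Delta)$, write $f=\bar ft^{\val f}+\cdots$, with $\bar f\in\kappa^\times$. For $v\in N_\bbQ$ and a Laurent polynomial $f=\sum f_mx^m$ over $\kappa(\Delta)$, put
\[\val_vf=\min_m\big(\val f_m+\langle m,v\rangle\big),\qquad \ini_vf=\sum\bar f_mx^m,\]
the sum being over those $m$ which attain the minimum. Let $J$ be the set of exponents which occur in $\ini_vs$ for some $v$. It contains the vertices of $P$. Let $\kappa_1\subset\kappa_2\subset\kappa$ be the algebraic closures of
\[\bbC(\bar q_1,\dots,\bar q_k)\quad\text{and}\quad\bbC(\bar q_1,\dots,\bar q_k,\ \bar s_m:m\in J).\]
\end{notation}

\begin{proposition}\label{prop:limit}
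\begin{enumerate}
\item The transcendence degree of $\kappa_2$ over $\kappa_1$ is at most $\ell$.
\item The stable limit at $0$ of the triple given by $(q,s)$ is defined over $\kappa_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may shrink $\Delta$. We may also replace $t$ by a root, which does not change the leading coefficients.

\smallskip\noindent\textbf{Step 1}: a semistable model.
Consider the fan supported on $N_\bbR\times\bbR_{\ge0}$ which is the common refinement of three decompositions:
\begin{itemize}
\item the product of the fan of $\oY$ with $\bbR_{\geq0}$;
\item the cones over the domains of linearity of $v\mapsto\val_vs$;
\item the decomposition by the planes spanned by the lines $\langle m_{i(j)},v\rangle=\val q_j$ at height one.
\end{itemize}
Any map from a fan to a ray becomes semistable after a base change and a projective subdivision, see \cite{KKMS} and, for the version with horizontal cones, \cite{ALT}. We obtain a smooth toric degeneration, projective over $\Delta$, whose central fiber and horizontal boundary together form a reduced simple normal crossing divisor. Its generic fiber is a blowup of $\oY$ at nodes.

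By the choice of the planes, the $j$-th section of Construction \ref{const:family} meets the central fiber at the point with coordinate $-\bar q_j$ in the interior of a one-dimensional stratum. Blow up these sections in order. We get a smooth threefold $\cZ\to\Delta$ with horizontal boundary $\cD$, such that $\cD+Z_0$ is a reduced simple normal crossing divisor and $K_\cZ+\cD\sim0$ over $\Delta$.

The components $Z_v$ of the central fiber $Z_0$ are indexed by a finite subset of $N$, and $\val_v$ is the order along $Z_v$. Each $Z_v$, with its boundary, is a Looijenga pair with a toric model. The surface $Z_0$ and these toric models are defined over $\kappa_1$. Each $m\in J$ occurs in $\ini_vs$ for one of these $v$.

Let $\Theta\subset\cZ$ be the closure of the divisor of the section $s$ on the generic fiber. As $\val_vs$ is linear on each cell, $s$ is a monomial times a unit near each 0-stratum. So $\Theta$ contains no stratum of $\cD+Z_0$, and $(\cZ,\cD+Z_0+\epsilon\Theta)$ is dlt for small $\epsilon$.

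\smallskip\noindent\textbf{Step 2}: flops.
Run the minimal model program for this pair over $\Delta$. We claim that each step preserves smoothness, the normal crossing condition, neighborhoods of the 0-strata, and the fact that the central fiber is defined over $\kappa_1$.

The divisor $\Theta$ is nef on the generic fiber. So a curve $C$ in the contracted ray lies in $\Theta\cap Z_v$ for some $v$, and it is not a stratum. Since $\Theta|_{Z_v}$ is effective and $\Theta\cdot C<0$, we have $C^2<0$ on $Z_v$. By adjunction, $C$ is either an internal $(-2)$-curve, or a $(-1)$-curve meeting the boundary of $Z_v$ once. A $(-1)$-curve meeting $\cD$ would lie in the smooth locus of $Z_0$ and deform to the generic fiber, which is impossible. Two cases remain. They are distinguished by the intersection numbers of the ray with the components of $Z_0$.

In the first case the ray consists of $(-1)$-curves of $Z_v$ meeting a fixed other component $Z_{v'}$. They are disjoint, because their intersection matrix is negative definite. Each has normal bundle $\cO(-1)^{\oplus2}$. The flop contracts them in $Z_v$, and blows up $Z_{v'}$ at the points where they meet it.

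In the second case the ray consists of internal $(-2)$-curves. They are contracted to du Val points of the central fiber. Near such a point the total space has an equation $u^2=f(y,z,t)$, and the flop is obtained by composing the contraction with $u\mapsto-u$, see \cite[Theorem 6.14]{KM}. So the new central fiber is again the minimal resolution at these points, and it is isomorphic to the old one.

Negative curves on a surface are rigid, so in both cases the flopped curves are defined over $\kappa_1$. This proves the claim.

The program ends with a model $\cZ'$ on which $\Theta$ is nef, hence semi-ample over $\Delta$ by log abundance for threefolds \cite{KMM}. We use the following torsion-freeness theorem \cite[Theorem 6.3]{Fuj}. Let $\cD$ be a simple normal crossing divisor on a smooth variety, projective over a base, and let $A$ be a Cartier divisor with $A-K-\cD$ relatively semi-ample. Then every associated point of a higher direct image of $\cO(A)$ is the image of the generic point of the variety or of a stratum of $\cD$. Here all strata of $\cD$ dominate $\Delta$. So
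\begin{equation}\label{eq:basechange}
H^0(\cZ',d\Theta)\longrightarrow H^0(Z'_0,d\Theta)\quad\text{is surjective for all }d\geq0 .
\end{equation}
In particular $h^0(Z_0',\Theta)=\ell$.

\smallskip\noindent\textbf{Step 3}: fields of definition.
Use the coordinates $t^{-\langle m,v\rangle}x^m$ on the torus of $Z_v'$, and put
\[A_v=\Theta|_{Z'_v}-\divi(\ini_vs).\]
This divisor vanishes on the complement of the flopped curves in the torus, which is an open set defined over $\kappa_1$. Hence $A_v$ is defined over $\kappa_1$. It follows that $Z_0'$, together with the restrictions of $\cD$ and $\Theta$, is defined over $\kappa_2$.

The stable limit is the central fiber of the relative ample model of $\Theta$. By \eqref{eq:basechange} it is $\Proj\bigoplus_dH^0(Z_0',d\Theta)$, with the pushforwards of these two divisors. This proves (2).

A section of $\cO(\Theta)$ on $Z_0'$ is a collection of functions $f_v/\ini_vs$, with $\divi f_v+A_v\ge0$, which agree along the double curves. Along the double curve $Z'_v\cap Z'_{v'}$, the polynomials $\ini_vs$ and $\ini_{v'}s$ have the same non-zero leading part. So the gluing condition says that the corresponding parts of $f_v$ and $f_{v'}$ are equal, and it does not involve the $\bar s_m$. Thus the collections $(f_v)_v$ form an $\ell$-dimensional space defined over $\kappa_1$. This space contains $(\ini_vs)_v$, whose coefficients are the $\bar s_m$ for $m\in J$. This proves (1).
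\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The marked moduli space}
Let $\hT$ be the normalization of $\oQ$ in $F^\bbS=\bbC(\bbT')$. It is a normal projective variety of dimension $k+\ell-3$, finite over $\oQ$.

\begin{proposition}\label{prop:divisors}
The valuation $w$ of any prime divisor of $\hT$ is either a monomial valuation of $\bbT'$, or the valuation of a prime divisor of $\bbT'$.
\end{proposition}
\begin{proof}
Choose monomials $y_1,y_2,y_3$ in $q$ and $a$ with $F=F^\bbS(y_1,y_2,y_3)$. Let $\tw$ be the Gauss extension of $w$ to $F$, with arbitrarily chosen rational values on the $y_i$. It is a divisorial valuation invariant under $\bbS$.

We realize $\tw$ as in Notation \ref{nota:arc}. Choose a subfield $F_0$ of its valuation ring, containing $\bbC$, over which the residue field is finite. Then $F$ is the function field of a curve over $F_0$, and $\tw$ is a closed point, with uniformizer $\varpi$. Extend scalars to the algebraic closure $\kappa$ of $F_0(\tau)$, with $\tau$ a new variable. Choose a point above $\tw$ and put $t=\varpi/\tau$. Taking leading coefficients now embeds the associated graded ring of $\tw$ into $\kappa$.

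The map $\hT\to\SP$ is finite, so Proposition \ref{prop:limit}(2) shows that $\kappa_2$ contains the residue field $\kappa(w)$. This field has transcendence degree $k+\ell-4$ over $\bbC$.

The elements $q_j$ and $s_m$ are eigenfunctions of $\bbS$. So their leading coefficients have a \emph{bidegree} in $\bbZ^3\oplus\bbQ$, given by the weight and the value of $\tw$. The elements of $\kappa(w)$ have bidegree zero. Homogeneous elements with linearly independent bidegrees are therefore algebraically independent over $\kappa(w)$. Let $\delta$ be the rank of the span of the bidegrees of the $\bar q_j$ and of the $\bar s_m$, $m\in J$. Since $J$ contains the vertices of $P$, we have $\delta\in\{3,4\}$, and
\begin{equation}\label{eq:trdeg}
\trdeg_\bbC\kappa_2\ \ge\ k+\ell-4+\delta .
\end{equation}

\smallskip\noindent\textbf{Case I}: $\delta=4$.
By \eqref{eq:trdeg} and Proposition \ref{prop:limit}(1), the $\bar q_j$ are algebraically independent. Put $u=(\val q_j)_j$. Then for every $v$,
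\[\ini_v\big(\theta_i(q,x)\big)=(\ini_{(u,v)}\theta_i)(\bar q,x).\]
By Proposition \ref{prop:basis}(1), these polynomials in $x$ are linearly independent over $\bbC(\bar q)$, hence over $\kappa$. So no cancellation occurs in $s=\sum a_i\theta_i$, and $\ini_vs$ is the sum of some of the terms $\bar a_i\ini_v\theta_i$. Consequently $\kappa_2$ lies in the algebraic closure of $\bbC(\bar q,\bar a)$. By \eqref{eq:trdeg}, the $k+\ell$ elements $\bar q_j,\bar a_i$ are algebraically independent. This means that $\tw$ is monomial in $q$ and $a$. Hence $w$ is monomial.

\smallskip\noindent\textbf{Case II}: $\delta=3$.
Then on the $q_j$ and on the $s_m$ with $m\in J$, the value of $\tw$ is a linear function of the weight. Changing the values $\tw(y_i)$ adds an arbitrary linear function of the weight, and does not change $J$. So we may assume that $\tw(q_j)=0$ for all $j$ and $\tw(s_m)=0$ for $m\in J$. Then $\tw(s_m)\geq0$ for all $m$.

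Thus $\tw$ has a center on $B\times\bbA^{P\cap M}$, of dimension at least $k+\ell-1$ by \eqref{eq:trdeg}. By Proposition \ref{prop:limit}(1), its center $b$ on $B$ has codimension at most one. The polynomials $x^{m_i}+q_j$ in \eqref{eq:R} are prime to every non-zero function on $B$. So $R$ is a saturated submodule of $\bbC[B]^{P\cap M}$, and it becomes a direct summand over $\cO_{B,b}$. Hence the map $(q,a)\mapsto(q,s)$ is a closed embedding near $b$.

It follows that the center of $\tw$ on $B\times\bbA^\ell$ is an $\bbS$-invariant prime divisor. Either it is some $\{a_i=0\}$, and $w$ is monomial, or it is the closure of the preimage of a prime divisor of $\bbT'$.
\end{proof}

\begin{theorem}\label{thm:marked}
The variety $\hT$ is a projective toric variety with torus $\bbT'$.
\end{theorem}
\begin{proof}
All but finitely many prime divisors of $\hT$ are divisors on $\bbT'$, and by Proposition \ref{prop:divisors} the others are monomial. So there is a smooth projective toric variety $V\supset\bbT'$ on which every prime divisor of $\hT$ appears as a divisor.

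Let $A$ be an ample Cartier divisor on $\hT$. Pull it back to a common resolution and push it forward to a divisor $A'$ on $V$. Then $H^0(\hT,dA)\subset H^0(V,dA')$. Equality holds, since each condition defining the first space is among those defining the second. Now $A'$ is linearly equivalent to a torus-invariant divisor, so its section ring is spanned by characters. The $\Proj$ of this ring is $\hT$, which is therefore toric with torus $\bbT'$.
\end{proof}

\subsection{The labeled moduli space}
We use the following result.

\begin{theorem}[{\cite[Corollary 1.3]{CGS}}]\label{thm:CGS}
Let $W$ be a finite group generated by reflections of a lattice, and let $\Pi$ be a full-dimensional lattice polytope preserved by $W$. Then the quotient by $W$ of the projective toric variety of $\Pi$ is isomorphic to the projective toric variety of the intersection of $\Pi$ with a fundamental chamber.
\end{theorem}

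\begin{proof}[Proof of Theorem \ref{thm:main}(1,2)]
The group $G$ acts on $F^\bbS$ over $\bbC(Q)$, so it acts regularly on $\hT$. By Lemma \ref{lem:field}, $T=\hT/G$. By Notation \ref{nota:torus}, $G$ acts on $\bbT'$ by group automorphisms, through a reflection group. In particular it preserves the fan of $\hT$. The Minkowski sum of the $G$-translates of the polytope of an ample divisor is $G$-invariant and has the same normal fan. So $T$ is a projective toric variety by Theorem \ref{thm:CGS}.

Two labeled triples have the same image in $Q$ exactly when they differ by a relabeling. Hence $\bbC(Q)=\bbC(\tQ)^H$, and $T/H$ is the normalization of $\oQ$.
\end{proof}

Corollary \ref{cor:main} follows, because $H$ preserves the numbers $E_i^2$ and $\Theta\cdot E_i$.

\begin{remark}
The surfaces in \cite{AAB} may have du Val singularities, and cyclic quotient singularities at the nodes of $E$. Take $Y$ to dominate the minimal resolution, and let $\oQ$ be the closure of the locus of ample models of the deformations of $(Y,D,L)$. The arguments above use only that $X$ is the ample model of $L$, and that the general section of $L$ avoids the nodes. So parts (1) and (2) of Theorem \ref{thm:main} hold in that setting as well.
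\end{remark}

\subsection{Symmetries of the boundary}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $H_0\subset H$ be the subgroup of rotations. It has index at most two, and it acts freely on the labels $1,\dots,n$. It suffices to find a non-empty $H$-invariant set of at most six labels.

Take a very general member of $\tQ$. Let $r>0$ be minimal with $K_X+r\Theta$ nef, and consider the morphism defined by this class. If it is birational, it contracts disjoint $(-1)$-curves. We then replace $X$, $E$ and $\Theta$ by their images, and repeat. We end with a smooth surface $X'$ with an anti-canonical cycle $E'$, where $X'$ is either a del Pezzo surface or a conic bundle.

This process is canonical, and very general members of $\tQ$ have the same nef cone. So the set of labels which survive in $E'$ is $H$-invariant. In the conic bundle case, so is the set of labels of horizontal components, and it has one or two elements.

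In the del Pezzo case $E'$ has at most six components. We recall the argument from \cite[\S8]{HKY}. Every component has square at least $-1$. If there were at least seven, then $E_1'+E_2'+E_3'$ would have positive square and be orthogonal to $E'_5+E'_6$, which has non-negative square. This contradicts the Hodge index theorem.
\end{proof}

\begin{example}\label{ex:P2}
Let $X=\bbP^2$, let $E$ be the coordinate triangle, and let $\Theta$ have degree $d\ge3$. Scale the equation of $\Theta$ so that $x^d$, $y^d$ and $z^d$ have coefficient one. Then $Q$ is the quotient of the vector space of the remaining coefficients by the group $(\mu_d^3/\mu_d)\rtimes S_3$.

No non-trivial element fixes a hyperplane pointwise. Indeed, $S_3$ freely permutes the six monomials of the form $x^{d-1}y$. And a non-trivial diagonal element rescales both monomials in one of the pairs such as $x^{d-1}y$, $xy^{d-1}$. So the local fundamental group of the smooth locus at the Fermat curve is this non-abelian group. For a toric variety such groups are abelian. Since $Q$ is open in the normalization of $\oQ$, the latter is not toric.
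\end{example}

\subsection{Higher dimensions}
Section \ref{sec:basis} extends to Laurent polynomials in any number of variables. Dimension two enters in two places: the Torelli theorem, which provides the torus $B$ and the reflection group $G$, and the description of the flops in Proposition \ref{prop:limit}. In higher dimensions $X$ need not be rational, and we have no replacement for $B$. Theorem \ref{thm:main} suggests a sharper form of Conjecture \ref{conj}: is the normalized compactification toric in every dimension, once all strata of $E$ are labeled?

\end{document}
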